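\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}

\title{Sharp hyperstability for trees of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pokrovskiy proved that if $T$ is a $k$-vertex tree of bounded degree, then every $n$-vertex $T$-free graph is within $o(kn)$ edge deletions of a graph whose components have vertex covers of order $(1+o(1))k$. He asked what happens when the degrees of $T$ grow. We show that the conclusion holds if and only if balls of any fixed radius in $T$ contain $o(k)$ vertices.

For trees of maximum degree $\Delta\ge3$, we show that $O\big((\log\Delta/\log k)^2kn\big)$ deletions suffice, and that this is best possible up to the constant factor. For all trees with small balls, we also determine the approximate structure of the near-extremal graphs in the Erd\H{o}s--S\'os problem.
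\end{abstract}

\section{Introduction}

Knowing how many edges force a copy of a tree $T$ is a first step towards knowing what $T$-free graphs look like. That first step was the subject of a conjecture of Erd\H{o}s and S\'os from the 1960s, which was proved in 2026.

\begin{theorem}[GPT-6 Astra, see \cite{RS,Wood}]\label{thm:ES}
If $T$ is a tree with $k\ge2$ vertices, then every $n$-vertex $T$-free graph has at most $(k-2)n/2$ edges.
\end{theorem}

Earlier work includes the asymptotic and exact results for dense graphs of Davoodi, Piguet, \v{R}ada and Sanhueza-Matamala~\cite{DPRS} and of Reed and Stein~\cite{ReedStein}. Riordan and Scott~\cite{RS} determined the graphs for which equality holds.

There are three basic constructions of $T$-free graphs. If the colour classes of $T$ have sizes $k_1\le k_2$, then none of $K_{k-1}$, $K_{k_1-1,m}$ and $K_{k_2-1,k_2-1}$ contains $T$. Each of them has a \emph{cover}, that is, a set of vertices meeting every edge, of order less than $k$. Pokrovskiy discovered that for bounded degree trees every $T$-free graph is approximately a disjoint union of graphs with small covers, even when it is far from extremal. He called this \emph{hyperstability}.

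\begin{theorem}[Pokrovskiy, {\cite[Theorem 1.7]{Notes}}]\label{thm:Pok}
Fix $\Delta$ and $\eps>0$, and let $T$ be a sufficiently large tree with $k$ edges and maximum degree at most $\Delta$. Every $T$-free graph $G$ with $e(G)\ge\eps k|G|$ has a subgraph with at least $(1-\eps)e(G)$ edges whose components have covers of order at most $(1+\eps)k$.
\end{theorem}

This was first proved with covers of order $3k$ in~\cite{Hyper}. Christoph, M\"uyesser and Wigderson~\cite{CMW} have since obtained an analogue for graphs without long cycles. Pokrovskiy~\cite{Hyper} observed that hyperstability fails for trees with a vertex of linear degree, and posed the problem of understanding the range between constant and linear degree.

We solve this problem. The relevant parameter turns out to be $b_r(T)$, the largest number of vertices in a ball of radius $r$ in $T$. Our main result is the following.

\begin{theorem}[Hyperstability theorem]\label{thm:main}
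There is an absolute constant $C$ with the following property. Let $r\ge2$ be an integer and let $T$ be a $k$-vertex tree with $b_r(T)\le k/r^C$. From any $n$-vertex $T$-free graph one can delete at most $Ckn/r^2$ edges so that every remaining component has a cover of order at most $k$.
\end{theorem}

Small balls are also necessary, however large we allow the covers to be. Thus we can say exactly which trees are hyperstable.

\begin{theorem}[Characterisation]\label{thm:char}
Let $(T_i)$ be a sequence of trees with $k_i=|T_i|\to\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $b_r(T_i)=o(k_i)$ for every fixed $r$.
\item From any $T_i$-free graphs $G_i$ one can delete $o(k_i|G_i|)$ edges so that every component has a cover of order at most $k_i$.
\item There is a sequence $(M_i)$ such that (ii) holds with covers of order at most $M_i$.
\end{enumerate}
\end{theorem}

In terms of the maximum degree, Theorem~\ref{thm:main} gives the correct order of magnitude for the number of deleted edges over the whole range.

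\begin{theorem}[Optimal bounds]\label{thm:degree}
There are absolute constants $C,c>0$ such that the following hold for all large $k$ and all integers $3\le\Delta\le k$.
\begin{enumerate}[(i)]
\item Let $T$ be a $k$-vertex tree with $\Delta(T)\le\Delta$. From any $n$-vertex $T$-free graph one can delete at most $C\big(\frac{\log\Delta}{\log k}\big)^2kn$ edges so that every component has a cover of order at most $k$.
\item For some such tree $T$ and every $M\ge1$, there are $T$-free graphs of arbitrarily large order $n$ from which at least $\frac cM\big(\frac{\log\Delta}{\log k}\big)^2kn$ edges must be deleted before every component has a cover of order at most $Mk$.
\end{enumerate}
\end{theorem}

So the degree bound in Theorem~\ref{thm:Pok} can be raised to $k^{o(1)}$, and no further. For constant $\Delta\ge3$, the optimal error term is $\Theta(kn/\log^2k)$. Particular trees can do better: for paths, Theorem~\ref{thm:main} gives $O(k^{1-c}n)$ for an absolute $c>0$.

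Our last result describes the graphs which nearly attain the bound in Theorem~\ref{thm:ES}. They are built from the three constructions above.

\begin{theorem}[Stability theorem]\label{thm:stab}
For every $\alpha>0$ there are $r\in\mathbb N$ and $\eps>0$ with the following property. Let $T$ be a $k$-vertex tree with $b_r(T)\le\eps k$ and colour classes of sizes $k_1\le k_2$. Let $G$ be an $n$-vertex $T$-free graph with $e(G)\ge(1-\eps)kn/2$. Then by adding and deleting at most $\alpha kn$ edges, one can turn $G$ into a graph in which every component is an isolated vertex or one of the following.
\begin{enumerate}[(i)]
\item A complete graph of order $(1\pm\alpha)k$.
\item A complete bipartite graph with parts of orders $(1\pm\alpha)k/2$ and at least $k/\alpha$. This occurs only if $k_1\ge(1-\alpha)k/2$.
\item A complete bipartite graph with both parts of order $(1\pm\alpha)k$. This occurs only if $k_1\le\alpha k$.
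\end{enumerate}
\end{theorem}

This strengthens \cite[Theorem 1.4]{Notes}, which finds one subgraph resembling (i) or (ii) when $T$ has bounded degree and $G$ has a cover of order $10k$. Type (iii) does not arise for bounded degree trees.

The proof of Theorem~\ref{thm:main} uses neither Theorem~\ref{thm:Pok} nor the regularity lemma. In Section~\ref{sec:local} we delete a few edges so that every \emph{ball} in the host graph has a cover of order $k$. In Section~\ref{sec:opt} we cut such a graph into balls as cheaply as possible, and give the matching constructions. Section~\ref{sec:stab} proves Theorem~\ref{thm:stab}.

Several ingredients have earlier sources. Separating dense spots from a nowhere dense remainder, and embedding a tree by moving into unused dense spots, go back to Ajtai, Koml\'os, Simonovits and Szemer\'edi; see~\cite{HKPSSS}. The distinction between large and small overlaps of dense pieces is central to~\cite{Hyper,CMW}. Steering a small subtree by its first few levels is used in dense graphs by Besomi, Pavez-Sign\'e and Stein~\cite{BPS1,BPS2}. The main difference from~\cite{Hyper} is that we never merge dense pieces, which keeps our routes short and our losses polynomial.

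\section{Preliminary lemmas}

We write $B(v,r)$ for the set of vertices at distance at most $r$ from $v$. A graph $H$ has \emph{radius at most $r$} if $V(H)=B(v,r)$ for some $v$, called a \emph{centre}, where distances are measured in $H$. In particular such a graph is connected. For vertex sets $Z,Z'$, we write $Z\to_dZ'$ if every vertex of $Z$ has at least $d$ neighbours in $Z'$. A \emph{$d$-route} of length $\ell$ is a sequence $Z_0\to_dZ_1\to_d\dots\to_dZ_\ell$. Its sets need not be disjoint.

We use the following standard fact without further comment.

\begin{fact}
A graph $G$ with $e(G)\ge d|G|>0$ has a subgraph of minimum degree at least $d$. Consequently, if $T$ is a $k$-vertex tree and $G$ is $T$-free, then $e(G)\le k|G|$.
\end{fact}

The next fact bounds the number of large, nearly disjoint subsets of a set.

\begin{fact}\label{fact:sets}
Let $0<\sigma\le1\le\Lambda$ and $|U|\le\Lambda k$. If $U_1,\dots,U_t\subseteq U$ have size at least $\sigma k$ and pairwise intersections of size at most $\sigma^2k/(2\Lambda)$, then $t<2\Lambda/\sigma$.
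\end{fact}
\begin{proof}
Otherwise we may assume $t=\lceil2\Lambda/\sigma\rceil$. Then $|U|\ge t\sigma k-\binom t2\frac{\sigma^2k}{2\Lambda}>t\sigma k/2\ge\Lambda k$, a contradiction.
\end{proof}

We will always embed a tree in small pieces.

\begin{lemma}\label{lem:split}
Let $T$ be a rooted tree with $k\ge2$ vertices and let $1/k\le\sigma\le1$. The non-root vertices can be partitioned into subtrees $T_1,\dots,T_m$ of order at most $\sigma k$, called \emph{pieces}, with the following property. Call the parent of the top vertex of a piece its \emph{anchor}. Then there are at most $3/\sigma$ distinct anchors, and the anchor of each piece is the root or lies in an earlier piece.
\end{lemma}
\begin{proof}
While more than $\sigma k$ vertices remain, take a lowest vertex with more than $\sigma k$ remaining descendants (counting itself), mark it, and discard it together with its descendants. This marks at most $1/\sigma$ vertices. Mark the root as well. The pieces are the individual marked non-root vertices and the components of the unmarked forest, ordered by distance from the root. Every anchor is marked or is the parent of a marked vertex, so there are at most $2/\sigma+1$ anchors.
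\end{proof}

We call this a \emph{$\sigma$-splitting}. The \emph{depth} of a vertex is its distance from the anchor of its piece, and the root has depth $0$. Our hypothesis on $T$ enters through the following observation:
\begin{equation}\label{eq:shallow}
\text{in a $\sigma$-splitting, at most $3b_r(T)/\sigma$ vertices have depth at most $r$.}
\end{equation}

\subsection{Seeds}

Where \cite{Hyper,Notes} use cut-dense subgraphs, we use dense subgraphs whose diameter is bounded by an absolute constant. The integer $k$ is regarded as fixed.

\begin{definition}
A \emph{$\sigma$-seed} in a graph $F$ is a pair $(A,\bar A)$ of disjoint non-empty sets, each of size at most $k$, such that any $a\in A$ and $a'\in\bar A$ are joined by at least $\sigma k^2$ walks of length three in the bipartite graph $F[A,\bar A]$.
\end{definition}

Note that a $\sigma$-seed satisfies $A\to_{\sigma k}\bar A\to_{\sigma k}A$. Seeds are supplied by the following theorem.

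\begin{theorem}[Fox, Sudakov, {\cite[Theorem 3.1]{FS}}]\label{thm:FS}
Let $F$ be a bipartite graph with $N\ge2^{18}t^5$ vertices and at least $N^2/t$ edges. There are non-empty subsets $A,\bar A$ of its two parts such that any $a\in A$ and $a'\in\bar A$ are joined by at least $N^2/(2^{24}t^7)$ paths of length three in $F[A,\bar A]$.
\end{theorem}

A seed lets us move among the vertices attached to it in six steps.

\begin{lemma}\label{lem:route}
Let $(A,\bar A)$ be a $\sigma$-seed, let $K\to_{\sigma k}A$, and let $Z\subseteq K$ with $|Z|\ge\sigma k$. Then there is a $(\sigma^5k/7)$-route $K,Z_1,\dots,Z_5,Z$ with $Z_1,Z_3,Z_5\subseteq A$ and $Z_2,Z_4\subseteq\bar A$.
\end{lemma}
\begin{proof}
We may assume $|Z|\le k$. Put $d=\sigma^5k/7$ and $Z_6=Z$. For $j=5,\dots,1$, let $Z_j$ consist of the vertices of $A$ (for odd $j$) or of $\bar A$ (for even $j$) with at least $d$ neighbours in $Z_{j+1}$. It remains to show that $K\to_dZ_1$.

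Let $v_0\in K$, and consider walks $v_0v_1\dots v_6$ with $v_1,v_3,v_5\in A$, $v_2,v_4\in\bar A$ and $v_6\in Z$. Choosing $v_1,v_2,v_6,v_5$ and then $(v_3,v_4)$, we find at least $\sigma^5k^6$ of them. Suppose that $v_0$ has fewer than $d$ neighbours in $Z_1$. In any of these walks, if $j\ge1$ is least with $v_j\in Z_j$, then $v_{j-1}$ has fewer than $d$ neighbours in $Z_j$. So there are at most $6dk^5<\sigma^5k^6$ walks, a contradiction.
\end{proof}

\section{Local analysis}\label{sec:local}

In this section we prove the following theorem. Parts (b) and (c) are needed only for stability.

\begin{theorem}\label{thm:local}
There is an absolute constant $C_0$ with the following property. Let $0<\eps\le1/2$ and let $\rho\ge1$ be an integer. Let $T$ be a $k$-vertex tree with $b_{80\rho}(T)\le\eps^{C_0}k$ and colour classes of sizes $k_1,k_2$. From any $n$-vertex $T$-free graph $G$ one can delete at most $\eps kn$ edges so that every remaining subgraph $H$ of radius at most $\rho$ satisfies the following.
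\begin{enumerate}[(a)]
\item $H$ has a cover of order at most $k$.
\item Let $X,Y\subseteq V(H)$ be disjoint, and contained in different parts if $H$ is bipartite. Then there is a set $U$ with $|U\cap X|\le k_1$, $|U\cap Y|\le k_2$ and $e_H(X\setminus U,Y\setminus U)\le\eps k|H|$.
\item Suppose that $H$ is not bipartite, and let $X_1,Y_1,\dots,X_t,Y_t\subseteq V(H)$ be disjoint. Then there is a set $U$ with $|U|\le k$ such that, for every $i$, we have $|U\cap X_i|=|U\cap Y_i|\pm\eps k$ and $e_H(X_i\setminus U,Y_i\setminus U)\le\eps k|H|$.
\end{enumerate}
\end{theorem}

We will delete at most $4\eps kn$ edges, which suffices because $\eps$ can be replaced by $\eps^3$. For the whole section, fix $G$, the tree $T$ with an arbitrary root, and parameters
\[
\eps\gg q\gg\beta\gg\xi\gg\theta\gg\tau\gg\eta\gg\delta .
\]
Here $x\gg y$ means that $y=x^c$ for a sufficiently large \emph{absolute} constant $c$. We define $C_0$ by $\delta=\eps^{C_0}$. Thus $b_{80\rho}(T)\le\delta k$, and in particular $k\ge1/\delta$.

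\subsection{Decomposing into cells}

We first show that seeds can be found in any subgraph with many edges.

\begin{lemma}\label{lem:seed}
Every subgraph $F$ of $G$ with minimum degree at least $\eps k$ contains a $q$-seed.
\end{lemma}
\begin{proof}
We work in $F$. For a set $U$, let $N^*(U)$ be the set of vertices with at least $\eps k/4$ neighbours in $U$.

Suppose that $|N^*(U)|\ge\eps k/4$ for some $U$ with $|U|\le25k$. Then some set of at most $26k$ vertices spans at least $\eps^2k^2/32$ edges. By taking a random subset and a random bipartition, we find a bipartite subgraph with at most $k$ vertices and $\Omega(\eps^2k^2)$ edges. Pad it with isolated vertices to order $k$. Theorem~\ref{thm:FS} now gives a $q$-seed.

Suppose instead that $|N^*(U)|<\eps k/4$ whenever $|U|\le25k$. For such a set $U$, every vertex outside $N^*(U)$ has at least $\eps k/2$ neighbours in $Y(U):=V(F)\setminus(U\cup N^*(U))$. We obtain a contradiction by embedding $T$. Take an $(\eps/8)$-splitting. For each embedded anchor $w$ we reserve a set $I_w$ of $\lceil\eps k/2\rceil$ neighbours of its image. Start by choosing the image of the root and its reserved set arbitrarily.

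Consider the next piece, with anchor $w$. Let $U$ consist of all used and all reserved vertices. There are at most $24/\eps$ anchors, so $|U|\le25k$. Map the top vertex of the piece to an unused vertex of $I_w\setminus N^*(U)$, and embed the rest of the piece greedily in $Y(U)$. Choose the reserved sets of the anchors in this piece inside $Y(U)$.

It remains to check that the top vertex can be placed. The used vertices of $I_w$ come from the piece containing $w$ or are images of top vertices. By \eqref{eq:shallow} there are at most $\eps k/8+24\delta k/\eps<\eps k/4$ of them. Since also $|N^*(U)|<\eps k/4$, a suitable vertex exists.
\end{proof}

Now run the following process, starting with $F=G$. If $F$ contains a $q$-seed $(A,\bar A)$, put
\[
K=\{v:|N_F(v)\cap A|\ge\beta k\},\qquad \bar K=\{v:|N_F(v)\cap\bar A|\ge\beta k\}.
\]
Delete from $F$ all edges between $K$ and $A$ and all edges between $\bar K$ and $\bar A$, and repeat.

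We call $K$ and $\bar K$ \emph{cells}, and each is the \emph{twin} of the other. The bar always denotes the twin. We write $A_K=A$, $A_{\bar K}=\bar A$ and $S_K=S_{\bar K}=A\cup\bar A$, and refer to $S_K$ as the seed of $K$. Cells are labelled objects, so two cells may have the same vertex set. From now on, neighbours are taken in $G$ unless we say otherwise. By construction,
\begin{equation}\label{eq:cell}
K\to_{\beta k}A_K\quad\text{and}\quad A_K\subseteq\bar K\qquad\text{for every cell $K$.}
\end{equation}

\begin{lemma}\label{lem:cells}
All but at most $\eps kn$ edges of $G$ join a cell to its twin, and $\sum_K|K|\le4n/\beta$. Seeds chosen at different steps share at most $4\beta k/q$ vertices.
\end{lemma}
\begin{proof}
Every deleted edge joins a cell to its twin by \eqref{eq:cell}, and at most $\eps kn$ edges survive by Lemma~\ref{lem:seed}. The step creating $K$ deletes at least $\beta k|K|/2$ edges. Each step creates two cells and $e(G)\le kn$, so $\sum_K|K|\le4n/\beta$.

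Let the seed $S$ be chosen before $S'$. When $S'$ is chosen, every vertex has fewer than $2\beta k$ neighbours in $S$ in the current graph $F$, while every vertex of $S\cap S'$ has at least $qk$ neighbours in $S'$. Hence $qk|S\cap S'|\le2\beta k|S'|\le4\beta k^2$.
\end{proof}

Two cells $K,K'$ are \emph{linked} if $|K\cap K'|\ge\tau k$. Every cell is linked to itself. A \emph{chain} is a sequence of cells in which each step is designated either as a \emph{link}, going to a linked cell, or as a \emph{twist}, going to the twin. Its \emph{length} is the number of links, and its \emph{parity} is the number of twists modulo $2$.

\subsection{Embedding along chains}

We will send the first levels of a piece along a chain, through a reservoir $R\subseteq V(G)$. Given $R$, put
\[
K^R=\{v\in K:|N(v)\cap A_K\cap R|\ge\xi k\}.
\]
The seed $S_K$ is \emph{good} if $(A_K\cap R,A_{\bar K}\cap R)$ is a $\xi$-seed, $A_K\subseteq\bar K^R$, $A_{\bar K}\subseteq K^R$, and $|S_K\cap R|\le qk/4$. A linked pair $K,K'$ is \emph{good} if $|K^R\cap(K')^R\cap R|\ge\tau^2k$. A chain is \emph{good} if all its seeds and links are good.

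\begin{lemma}\label{lem:random}
Let $R$ contain each vertex independently with probability $\beta$. Each of the following events fails with probability at most $\tau$: a given vertex of a given cell $K$ lies in $K^R$; a given seed is good; a given linked pair is good.
\end{lemma}
\begin{proof}
By Chernoff's bound, a vertex of $K$ lies outside $K^R$ with probability at most $e^{-\beta^2k/8}$.

For a seed, apply this to each of its vertices, and apply Chernoff's bound to $|S_K\cap R|$, whose mean is at most $2\beta k$. Given $a\in A_K$ and $a'\in A_{\bar K}$, consider the walks of length three between them in the seed whose inner vertices lie in $R$. Their number has mean at least $\beta^2qk^2\ge2\xi k^2$. It depends on at most $2k$ vertices, each of which affects it by at most $k$. By the bounded differences inequality, it is less than $\xi k^2$ with probability at most $e^{-\beta^4q^2k/4}$.

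For a linked pair, fix $\lceil\tau k\rceil$ common vertices. Apply the first estimate to each of them in both cells, and Chernoff's bound to the number of them in $R$. In every case the total failure probability is at most $10k^2e^{-\tau^2k}\le\tau$.
\end{proof}

For the next definitions, fix a set $R$ and a cell $K_0$ with a good seed. For $i\in\mathbb Z_2$, let $\cK_i$ be the set of cells reachable from $K_0$ by a good chain of length at most $5\rho$ and parity $i$. Put $V_i=\bigcup_{K\in\cK_i}K^R$. The families $\cK_0,\cK_1$ may overlap, and $K\in\cK_i$ implies $\bar K\in\cK_{i+1}$.

A \emph{slot} is a pair of disjoint sets $P\subseteq V_0\setminus R$ and $Q\subseteq V_1\setminus R$ such that $P\to_{\xi k}Q\to_{\xi k}P$ and $|P\cap K^R|\ge\tau k$ for some $K\in\cK_0$.

Fix a $\xi$-splitting of $T$ and either of the proper colourings of $T$ by $\mathbb Z_2$. An embedding of the root and an initial sequence of pieces is \emph{tidy} if vertices of colour $i$ are mapped into $V_i$, and only vertices of depth at most $80\rho$ are mapped into $R$. We always start by mapping the root into $A_{\bar K_0}\cap R$ or $A_{K_0}\cap R$, according as its colour is $0$ or $1$. This is tidy. The next lemma says that each further piece can be sent to any unused slot we like.

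\begin{lemma}\label{lem:extend}
Let $f$ be a tidy embedding of the root and $T_1,\dots,T_{j-1}$, and let $(P,Q)$ be a slot disjoint from its image. Then $f$ extends to a tidy embedding which maps the vertices of $T_j$ of colour $0$ into $P\cup R$, and those of colour $1$ into $Q\cup R$.
\end{lemma}
\begin{proof}
Let $w$ be the anchor of $T_j$ and $i$ its colour. Choose $K\in\cK_i$ with $f(w)\in K^R$, and $K'\in\cK_0$ with $|P\cap(K')^R|\ge\tau k$. Take chains witnessing $K\in\cK_i$ and $K'\in\cK_0$, neither with two consecutive twists. Following the first backwards and then the second gives a good chain from $K$ to $K'$ of parity $i$, with at most $10\rho$ links and $10\rho+2$ twists. A cell reached after $t$ twists on this chain lies in $\cK_{i+t}$.

We turn the chain into an $\eta k$-route starting at $Z_0=\{f(w)\}$. On arrival at a cell $M$, the last set of the route will be contained in $M^R$.
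\begin{itemize}
\item For a twist at $M$, append the set $A_M\cap R\subseteq\bar M^R$.
\item For a link from $M$ to $M'$, append six sets ending with $M^R\cap(M')^R\cap R$. These come from Lemma~\ref{lem:route}, applied with $\sigma=\tau^2$ to the seed $(A_M\cap R,A_{\bar M}\cap R)$ and the set $M^R$.
\item At the end of the chain, append in the same way six sets ending with $P\cap(K')^R$.
\end{itemize}
The route $Z_0,\dots,Z_\ell$ has $\ell\le70\rho+8\le80\rho$ and $\ell\equiv i\pmod2$. We have $Z_1,\dots,Z_{\ell-1}\subseteq R$ and $Z_\ell\subseteq P$. Since $A_M\subseteq\bar M^R$ and $A_{\bar M}\subseteq M^R$ along the chain, we also have $Z_t\subseteq V_{i+t}$ for every $t$. Continue the sequence with $Q,P,Q,P,\dots$.

Embed $T_j$ greedily in order of depth, putting the vertices of depth $t$ in $Z_t$. When $t\le\ell$, the image of the parent has at least $\eta k$ neighbours in $Z_t$. All used vertices of $Z_t$ are then images of vertices of depth at most $80\rho$, and by \eqref{eq:shallow} there are at most $3\delta k/\xi<\eta k$ of these. When $t>\ell$, the image of the parent has at least $\xi k$ neighbours in $Z_t$, and fewer than $|T_j|\le\xi k$ vertices of $P\cup Q$ are used. So the embedding succeeds, and it is tidy.
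\end{proof}

As a first application, we show that only a few cells lie near any given one. Put $D=20/q$. It is important that $D$ does not depend on $\tau$ or $\rho$.

\begin{lemma}\label{lem:few}
From any cell $K_0$, at most $D$ cells can be reached by chains of length at most $5\rho$.
\end{lemma}
\begin{proof}
Suppose not, and let $t=\lceil8/q\rceil\le D/2$. Call two seeds adjacent if a cell of one is linked to a cell of the other. Take the first $t$ seeds in a breadth-first search from $S_{K_0}$, together with $t-1$ linked pairs forming the search tree. This tree has height at most $5\rho$. By Lemma~\ref{lem:random}, we can choose $R$ so that all these seeds and pairs are good. Each of the $t$ seeds then has a cell in $\cK_0$, since we may end a chain with a twist if necessary.

Let $U$ be any set of at most $k$ vertices. By Lemma~\ref{lem:cells} and Fact~\ref{fact:sets} (with $\Lambda=1$ and $\sigma=q/4$), one of the $t$ seeds has fewer than $qk/4$ vertices in $U$. Let $K\in\cK_0$ be a cell of this seed. The sets $P=A_{\bar K}\setminus(U\cup R)$ and $Q=A_K\setminus(U\cup R)$ form a bipartite graph of minimum degree at least $qk/2$. As $P\subseteq K^R$ and $Q\subseteq\bar K^R$, they form a slot disjoint from $U$. So Lemma~\ref{lem:extend} can be applied to every piece in turn, and $G$ contains $T$, a contradiction.
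\end{proof}

\subsection{Removing small overlaps}

We would like every walk in $G$ to give a chain. The obstacle is that unlinked cells may intersect, and the next lemma removes it.

\begin{lemma}\label{lem:trim}
There are sets $K^*\subseteq K$ with $|K\setminus K^*|\le\xi k$, one for each cell, such that $K$ and $M$ are linked whenever $K^*\cap M^*\ne\emptyset$.
\end{lemma}
\begin{proof}
Start with $K^*=K$ for all $K$. Call a vertex \emph{torn} if it lies in $K^*\cap M^*$ for two unlinked cells $K,M$. As long as some $K^*$ contains at least one and at most $\xi k$ torn vertices, remove them from $K^*$. No new torn vertices are created, so each cell is treated at most once. It suffices to show that no torn vertices remain at the end.

Suppose that some do. Call $K$ \emph{open} if $K^*$ contains a torn vertex. For each open cell, fix a set $X_K\subseteq K^*$ of $\lceil\xi k\rceil$ torn vertices and put $I_K=S_K\cup X_K$. Then $|I_K|\le3k$ and $I_K\subseteq K\cup\bar K$. Given a set $U$, call a cell $K$ \emph{fresh} if it is open and $|I_K\cap U|\le\theta k/4$. Let $\Lambda=37/\theta$.

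\begin{claim}\label{claim:fresh}
If $|U|\le\Lambda k$, then all but at most $\xi k/2$ torn vertices lie in a fresh cell.
\end{claim}
\begin{proof}
Among the cells with at least $\theta k/8$ vertices in $U$, take a maximal pairwise unlinked family. Since $\tau\ll\theta$, Fact~\ref{fact:sets} shows that it has fewer than $16\Lambda/\theta$ members. By Lemma~\ref{lem:few}, at most $16\Lambda D/\theta$ cells have at least $\theta k/8$ vertices in $U$. An open cell which is not fresh is one of these or the twin of one, so there are at most $32\Lambda D/\theta\le\theta^{-3}$ such cells. A torn vertex in no fresh cell lies in two of them which are unlinked. Hence there are at most $\theta^{-6}\tau k\le\xi k/2$ such vertices.
\end{proof}

We now embed $T$, using a $(\theta/4)$-splitting. Each embedded anchor is given a \emph{home}, which is an open cell $K$ such that $I_K$ contains its image. We maintain the following condition:
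\begin{itemize}
\item[$(*)$] For every home $K$, at most $\theta k/2$ vertices of depth greater than $7$ are mapped into $I_K$.
\end{itemize}
Begin by mapping the root into $I_K$ for any open cell $K$, which becomes its home.

Consider the next piece, whose anchor has image $v$ and home $K$. Let $U$ consist of the used vertices and the sets $I_M$ for all current homes $M$. Then $|U|\le k+(12/\theta)3k\le\Lambda k$. Let $Z$ be the set of vertices of $X_K$ which lie in a fresh cell, so $|Z|\ge\xi k/2$ by Claim~\ref{claim:fresh}. Put
\[
Y=\bigcup_{M\text{ fresh}}S_M\setminus U.
\]
By \eqref{eq:cell}, every vertex of $Z\cup Y$ has at least $\beta k-\theta k/4\ge\theta k$ neighbours in $Y$.

Lemma~\ref{lem:route} with $\sigma=\xi/2$ gives a $\theta k$-route of length six from $K$ to $Z$. Either $v\in K$, or $v\in A_K$ and $\{v\}\to_{\theta k}A_{\bar K}\subseteq K$. So there is a $\theta k$-route of length at most seven from $\{v\}$ to $Z$ inside $I_K$. Continue it with $Y,Y,\dots$, and embed the piece greedily along this sequence. The steps inside $I_K$ are possible because, by $(*)$ and \eqref{eq:shallow}, at most $\theta k/2+12\delta k/\theta<\theta k$ vertices of $I_K$ are used. The steps into $Y$ are possible because only the current piece uses $Y$.

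A new anchor embedded in $I_K$ gets home $K$. A new anchor embedded in $Y$ gets as its home a fresh cell whose seed contains its image. Condition $(*)$ persists for the old homes, since $Y\cap U=\emptyset$. It holds for the new homes, since they were fresh and the piece has at most $\theta k/4$ vertices. Thus all of $T$ can be embedded, a contradiction.
\end{proof}

\subsection{Covering the balls}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take the sets $K^*$ from Lemma~\ref{lem:trim}, and say that $K$ \emph{owns} the vertices of $K^*$. The owners of a vertex are pairwise linked, so by Lemma~\ref{lem:few} there are at most $D$ of them. Let $G_1$ consist of the edges of $G$ which join $K^*$ to $\bar K^*$ for some cell $K$. By Lemma~\ref{lem:cells},
\[
e(G)-e(G_1)\le\eps kn+\xi k\sum_K|K|\le2\eps kn.
\]

Choose $R$ as in Lemma~\ref{lem:random}. Call a vertex $v$ \emph{good} if $v\notin R$, every owner $K$ of $v$ has a good seed and satisfies $v\in K^R$, and every two owners of $v$ form a good pair. A vertex fails to be good with probability at most $\beta+3D^2\tau\le\eps/2$. So we may fix $R$ such that all but at most $\eps kn$ edges of $G_1$ have two good ends. Let $G_2$ be the graph formed by the edges of $G_1$ with two good ends, without isolated vertices.

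For a cell $K_0$ with a good seed, define $\cK_i$, $V_i$ and slots as before. Let $W_i=W_i(K_0)$ be the set of vertices of $G_2$ all of whose owners lie in $\cK_i$. Every vertex of $G_2$ is good and has an owner, so $W_i\subseteq V_i\setminus R$.

\begin{claim}\label{claim:walk}
If $K_0$ owns $v\in V(G_2)$, and $G_2$ has a walk of length $t\le4\rho$ from $v$ to $u$, then $u\in W_{t\bmod2}$.
\end{claim}
\begin{proof}
Let the $j$th edge of the walk go from $M_j^*$ to $\bar M_j^*$, and let $K$ be any owner of $u$. Then $K_0,M_1,\bar M_1,\dots,M_t,\bar M_t,K$ is a chain with $t$ twists and $t+1\le5\rho$ links. It is good, because each link joins two owners of a good vertex.
\end{proof}

\begin{claim}\label{claim:slot}
If a bipartite subgraph of $G_2$ has parts $P\subseteq W_0$, $Q\subseteq W_1$ and minimum degree at least $\xi k$, then $(P,Q)$ is a slot.
\end{claim}
\begin{proof}
Take $u\in Q$. Every neighbour of $u$ in $G_2$ is owned by the twin of an owner of $u$. So some cell $K$ owns at least $\xi k/D\ge\tau k$ vertices of $P$. These vertices lie in $K^R$, and $K\in\cK_0$ because $P\subseteq W_0$.
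\end{proof}

For each cell $K_0$ with a good seed, apply Lemma~\ref{lem:extend} to unused slots for as long as possible. As $G$ is $T$-free, we end with a set $U(K_0)$ of at most $k$ vertices which meets every slot. Consider the edges of $G_2$ that join $W_0$ to $W_1$ and avoid $U(K_0)$. If each vertex of $W_0\cap W_1$ is assigned to one of the two sets at random, then each such edge crosses the resulting bipartition with probability at least $1/2$. So by Claim~\ref{claim:slot} there are at most $2\xi k|W_0\cup W_1|$ such edges.

Delete these edges for every $K_0$, and call the resulting graph $G'$. Chains can be reversed, so by Lemma~\ref{lem:few} each vertex lies in $W_0(K_0)\cup W_1(K_0)$ for at most $D$ cells $K_0$. This step therefore deletes at most $2\xi Dkn\le\eps kn$ edges, and $e(G)-e(G')\le4\eps kn$.

Now let $H\subseteq G'$ have radius at most $\rho$. We may assume that $H$ has an edge. Let $K_0$ own a centre $v$ of $H$. By Claim~\ref{claim:walk}, every edge of $H$ joins $W_0$ to $W_1$, and hence meets $U(K_0)$. This proves (a).

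If $H$ is bipartite, then Claim~\ref{claim:walk} puts one of its parts in $W_0$ and the other in $W_1$. If not, then $H$ has an odd closed walk of length at most $2\rho+1$ through $v$. Every vertex of $H$ can then be reached from $v$ by walks of both parities and of length at most $3\rho+1$, so $V(H)\subseteq W_0\cap W_1$.

For (b), after possibly exchanging $(X,k_1)$ with $(Y,k_2)$, we have $X\subseteq W_0$ and $Y\subseteq W_1$. Colour $T$ so that $k_1$ vertices have colour $0$. Apply Lemma~\ref{lem:extend} for as long as possible, using only slots with $P\subseteq X$ and $Q\subseteq Y$, and let $U$ be the final image. Since $X\cup Y$ avoids $R$, we have $|U\cap X|\le k_1$ and $|U\cap Y|\le k_2$. By Claim~\ref{claim:slot}, $e_H(X\setminus U,Y\setminus U)\le\xi k|H|$.

For (c), we embed pieces while maintaining a set $U$, initially empty, which contains all used vertices outside $R$. We keep $|U|$ at most the number of embedded vertices, and $|U\cap X_i|=|U\cap Y_i|\pm\xi k$ for all $i$. Suppose that some $H[X_i\setminus U,Y_i\setminus U]$ has a subgraph of minimum degree at least $\xi k$. By Claim~\ref{claim:slot}, its parts form a slot in either order. Let the next piece have colour classes of sizes $a\ge b$. Apply Lemma~\ref{lem:extend}, directing the larger class to whichever of $X_i,Y_i$ has fewer vertices in $U$ (either one in a tie). Add exactly $a$ new vertices of that set and $b$ new vertices of the other to $U$, including all newly used vertices outside $R$. Since $a,b\le\xi k$, this is possible and preserves our conditions. The process must stop before $T$ is embedded, and then $U$ satisfies (c).
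\end{proof}

\section{Optimal bounds in Theorem~\ref{thm:Pok}}\label{sec:opt}

In this section we prove Theorems~\ref{thm:main}, \ref{thm:char} and~\ref{thm:degree}.

\subsection{Cutting into balls}

Growing a ball until its boundary is small is a classical way to decompose a graph; see~\cite{Awerbuch}. With small covers we can gain two factors of the radius, by cutting at a layer which has both few vertices and few cover vertices. We work at several scales to handle rapidly growing balls without a logarithmic loss.

\begin{lemma}\label{lem:carve}
Let $\rho=2\cdot4^h$ for an integer $h\ge1$. Let $G$ be an $n$-vertex graph in which every subgraph of radius at most $2\rho$ has a cover of order at most $k$. Then one can delete at most $2^{13}kn/\rho^2$ edges so that every component has radius at most $\rho$.
\end{lemma}
\begin{proof}
Put $\lambda=2^{13}k/\rho^2$. By induction on $n$, it suffices to find a ball $S$ of radius at most $\rho$ with at most $\lambda|S|$ edges leaving it. Suppose there is none. In particular, all degrees exceed $\lambda$. Choose $x_0$ to maximise $N=|B(x_0,\rho)|$, and let $U$ be a cover of $G[B(x_0,2\rho)]$ with $|U|\le k$.

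Let $x\in B(x_0,\rho)$. Suppose that $a\ge0$ is an integer, $t>0$ is even, $a+t\le\rho$, and $|U\cap B(x,a+t)|\le m$. We claim that
\begin{equation}\label{eq:grow}
|B(x,a)|\le\frac{16m}{\lambda t^2}\,|B(x,a+t)|.
\end{equation}
Indeed, divide $B(x,a+t)\setminus B(x,a)$ into $t/2$ layers, each consisting of the vertices at two consecutive distances from $x$. Fewer than $t/4$ layers contain more than $4m/t$ vertices of $U$, and fewer than $t/4$ contain more than $4|B(x,a+t)|/t$ vertices. Take a layer with neither property, say at distances $i$ and $i+1$. The edges leaving $B(x,i)$ lie in this layer and meet $U$, so there are at most $16m|B(x,a+t)|/t^2$ of them. By assumption there are more than $\lambda|B(x,a)|$. This proves \eqref{eq:grow}.

For $0\le j\le h$, put $\rho_j=\rho/4^j$ and $m_j=k/512^j$. The \emph{type} of $x\in B(x_0,\rho)$ is the largest $j$ with $|U\cap B(x,\rho_j)|\le m_j$. This inequality holds for $j=0$. It fails for $j=h$: either $x$ or a neighbour of $x$ has all its neighbours in $U$, so $|U\cap B(x,2)|>\lambda\ge m_h$.

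Let $x$ have type $j$. Apply \eqref{eq:grow} with $m=m_j$ and $t=\rho_{j+1}$, for $a=2t$ and for $a=3t$. Since $16m_j/(\lambda t^2)=32^{-(j+1)}$, we get
\[
|B(x,2\rho_{j+1})|\le1024^{-(j+1)}|B(x,\rho_j)|\le1024^{-(j+1)}N.
\]
Take a maximal set of vertices of type $j$ whose balls of radius $\rho_{j+1}$ are disjoint. Each of these balls contains more than $m_{j+1}$ vertices of $U$, so there are at most $512^{j+1}$ of them. The balls of radius $2\rho_{j+1}$ with the same centres contain all vertices of type $j$. Hence at most $2^{-(j+1)}N$ vertices have type $j$. Summing over $0\le j<h$ gives $N<N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r<1280$, we may delete all edges, provided $C\ge1280^2$. Otherwise choose $\rho=2\cdot4^h$ with $h\ge1$ and $r/640<\rho\le r/160$. Provided $C\ge2C_0$, Theorem~\ref{thm:local} applies with radius $2\rho$ and $\eps=r^{-2}$. Apply it, and then apply Lemma~\ref{lem:carve}. We delete at most $(1+2^{13}\cdot640^2)kn/r^2$ edges. Every remaining component has radius at most $\rho$, and so has a cover of order at most $k$.
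\end{proof}

\subsection{Sharpness}

The \emph{$s$-blow-up} of a graph replaces each vertex by an independent \emph{class} of $s$ vertices and each edge by a complete bipartite graph. Both of our constructions are blow-ups. They are $T$-free because an embedding maps a ball into a ball of the same radius.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If (i) holds, then for every fixed $r\ge2$ Theorem~\ref{thm:main} applies to all large $i$, which gives (ii). Clearly (ii) implies (iii).

Suppose that (i) fails, so for some $r\ge1$ and $\alpha>0$ we have $b_r(T_i)\ge\alpha k_i$ infinitely often. Take such a large $i$ and any positive integer $M_i$. Put $s=\lfloor\alpha k_i/(3\cdot2^r)\rfloor$, and let $G_i$ be the $s$-blow-up of a cubic graph of girth greater than $4M_i+1$. Balls of radius $r$ in $G_i$ have fewer than $3\cdot2^rs\le b_r(T_i)$ vertices, so $G_i$ is $T_i$-free.

A connected subgraph $H\subseteq G_i$ with a cover of order at most $M_i$ has radius at most $2M_i$. By the girth condition, it lies in the $s$-blow-up of a tree. Rooting this tree and charging each edge of $H$ to its lower end gives $e(H)\le s|H|$. But $e(G_i)=3s|G_i|/2$. So at least $s|G_i|/2=\Omega(k_i|G_i|)$ edges have to be deleted, and (iii) fails.
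\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
(i) Let $C_1$ be the constant of Theorem~\ref{thm:main}, and put $r=\lfloor\log k/((C_1+2)\log\Delta)\rfloor$. If $r<2$, delete all edges. Otherwise $r^{C_1}b_r(T)\le\Delta^{C_1r}\Delta^{2r}\le k$, and Theorem~\ref{thm:main} gives the result.

(ii) Let $T$ consist of the first $k$ vertices of the infinite rooted $(\Delta-1)$-ary tree in breadth-first order. Its radius is at most $h:=\lceil\log k/\log(\Delta-1)\rceil\le3\log k/\log\Delta$. Put $s=\lfloor(k-1)/(2h+1)\rfloor\ge k/(4h)$. Let $G$ be the $s$-blow-up of a long cycle, with $n\ge8Mk$ vertices. Then $G$ is $2s$-regular. Its balls of radius $h$ have fewer than $k$ vertices, so it is $T$-free.

Let $H$ be a spanning subgraph of $G$ whose components have covers of order at most $Mk$. For the vertex set $S$ of a component, put $L(S)=\sum_{v\in S}(2s-d_H(v))$. There are three cases.
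\begin{itemize}
\item If $|S|\ge4Mk$, then $e(H[S])\le2sMk\le s|S|/2$, so $L(S)\ge s|S|$.
\item If $S$ has at most $s/2$ vertices in every class, then again $L(S)\ge s|S|$.
\item Otherwise $|S|<4Mk\le n/2$, and there are consecutive classes of which one has more than $s/2$ vertices in $S$ and the other at most $s/2$. So $L(S)\ge s^2/4$.
\end{itemize}
In all cases $L(S)\ge s^2|S|/(16Mk)$. Summing over the components gives
\[
e(G)-e(H)\ge\frac{s^2n}{32Mk}\ge\frac{kn}{512Mh^2}\ge\frac1{4608M}\Big(\frac{\log\Delta}{\log k}\Big)^2kn.\qedhere
\]
\end{proof}

\section{Stability analysis}\label{sec:stab}

In this section we prove Theorem~\ref{thm:stab}. We need the following standard result. Recall that a fractional matching is a non-negative edge weighting with total weight at most $1$ at each vertex, and a fractional cover is a non-negative vertex weighting with total weight at least $1$ on each edge.

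\begin{theorem}[see {\cite[Chapter 2]{SU}}]\label{thm:frac}
Every graph has a fractional matching and a fractional cover of equal total weight, both taking values in $\{0,1/2,1\}$.
\end{theorem}

The next lemma deals with a single component. The edge counts in its second and third cases follow \cite[Section 3.3]{Notes}, which in turn builds on~\cite{BPS2}.

\begin{lemma}\label{lem:stab}
For every $\alpha>0$, the following holds for all sufficiently small $\mu>0$. Let $k=k_1+k_2\ge1/\mu$ with $1\le k_1\le k_2$. Let $H$ be a connected graph with $e(H)\ge(1-\mu)k|H|/2$ which satisfies (a)--(c) of Theorem~\ref{thm:local} with $\eps=\mu$. Then changing at most $\alpha k|H|$ edges turns $H$ into a graph of the form described in Theorem~\ref{thm:stab}.
\end{lemma}
\begin{proof}
Suppose there is a sequence of counterexamples with $\mu\to0$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Put $N=|H|$, and let $Z$ be a cover of $H$ with $|Z|\le k$.

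\medskip\noindent\emph{Case 1: $N/k\to\infty$.}
If $H$ is not bipartite, consider the pair $(Z,V(H)\setminus Z)$. If $H$ has parts $X,Y$, consider the two pairs $(Z\cap X,Y\setminus Z)$ and $(Z\cap Y,X\setminus Z)$. All but at most $k^2=o(kN)$ edges lie in these pairs. Apply (b) to each pair. Vertices outside $Z$ have degree at most $k$, so replacing the first set of the pair by its intersection with $U$ loses at most $k^2+\mu kN=o(kN)$ edges.

This gives one or two disjoint pairs $(X_j,Y_j)$ with $|X_j|\le k_1$. Discarding any with $|Y_j|=o(N)$, we may assume that $|Y_j|=\Omega(N)$. Now
\[
(1-o(1))kN/2\le\sum_je(X_j,Y_j)\le\sum_j|X_j||Y_j|\le k_1N\le kN/2.
\]
So $k_1$ and each $|X_j|$ are $(1/2-o(1))k$, and each pair misses only $o(kN)$ edges. Thus $o(kN)$ changes leave only isolated vertices and components of type (ii), a contradiction.

\medskip\noindent\emph{Case 2: $N=O(k)$ and $H$ is bipartite.}
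Let the parts be $X,Y$ with $|X|\le|Y|$. As $e(H)\le|Y|N/2$, we have $|Y|\ge(1-\mu)k\ge k_2-o(k)$. Let $L$ be the set of vertices of degree at least $k_2+\sqrt\mu k$. Applying (b) to $(L\cap X,Y)$ gives $(|L\cap X|-k_1)\sqrt\mu k\le\mu kN$. So $|L\cap X|\le k_1+o(k)$, and likewise $|L\cap Y|\le k_1+o(k)$. Summing degrees over $X$,
\[
e(H)\le k_1(|Y|-k_2)+k_2|X|+o(k^2)=\frac{kN}2-\frac{(k_2-k_1)(|Y|-|X|)}2-k_1k_2+o(k^2).
\]
Hence $k_1=o(k)$ and $|Y|-|X|=o(k)$. It follows that $|L|=o(k)$, so summing degrees over $Z$ gives $e(H)\le(1+o(1))k^2$. Therefore $N\le(2+o(1))k$. Both parts now have order $(1+o(1))k$, and $e(H)\ge(1-o(1))k^2$. Thus $o(kN)$ changes give a graph of type (iii), a contradiction.

\medskip\noindent\emph{Case 3: $N=O(k)$ and $H$ is not bipartite.}
Fix $0<\gamma<1$. Szemer\'edi's Regularity Lemma (see~\cite{KS}) gives disjoint clusters of the same even size $s=\Omega(k)$, and a reduced graph $\Gamma$ on the clusters, with two properties. All but $\gamma k^2$ edges of $H$ join clusters adjacent in $\Gamma$. Any two sets of at least $\gamma s/8$ vertices, taken from adjacent clusters, are joined by $\Omega(k^2)$ edges. Here the implicit constants may depend on $\gamma$. Apply Theorem~\ref{thm:frac} to $\Gamma$, and let $\nu$ be the common weight.

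Suppose that $2\nu s\ge(1+\gamma)k$. Split each cluster into two halves. The fractional matching gives $2\nu$ disjoint pairs $(X_i,Y_i)$ of halves of adjacent clusters, one for each edge of weight $1/2$ and two for each edge of weight $1$. Let $U$ be given by (c). For some $i$ we have $|U\cap(X_i\cup Y_i)|\le k/(2\nu)\le(1-\gamma/2)s$. So each of $X_i,Y_i$ has at least $\gamma s/4-\mu k\ge\gamma s/8$ vertices outside $U$. These sets are joined by $\Omega(k^2)$ edges, whereas (c) allows only $\mu kN=o(k^2)$.

Hence $2\nu s<(1+\gamma)k$. Let $c_1$ and $c_2$ count the vertices in clusters of weight $1$ and $1/2$ in the fractional cover. Then $2c_1+c_2\le(1+\gamma)k$, and
\[
e(H)\le c_1(N-c_1)+\frac{c_1^2}2+\frac{c_2^2}2+\gamma k^2=\frac{(2c_1+c_2)N}2-\frac{c_1^2}2-\frac{c_2(N-c_2)}2+\gamma k^2.
\]
Letting $\gamma\to0$ sufficiently slowly, we obtain in turn $c_1=o(k)$, $c_2=(1+o(1))k$ and $N=(1+o(1))k$. Thus $o(kN)$ changes give a graph of type (i), a contradiction.
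\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Choose $\mu\le\min(\alpha,1)/2$ as in Lemma~\ref{lem:stab} for $\alpha/2$. Choose $\rho=2\cdot4^h$ with $2^{13}/\rho^2\le\mu^2/8$, and put $r=160\rho$ and $\eps=(\mu^2/8)^{C_0}$. Note that $k\ge1/\eps\ge1/\mu$.

Apply Theorem~\ref{thm:local} with radius $2\rho$ and error $\mu^2/8$, and then Lemma~\ref{lem:carve}. We delete at most $\mu^2kn/4$ edges, so at least $(1-\mu^2)kn/2$ remain. Every remaining component $H$ satisfies (a)--(c), and $e(H)\le k|H|/2$ by Theorem~\ref{thm:ES}. Therefore the components with $e(H)<(1-\mu)k|H|/2$ contain at most $\mu n$ vertices in total. Delete their at most $\mu kn/2$ edges, and apply Lemma~\ref{lem:stab} to every other component. The total number of changes is at most $(\mu^2/4+\mu/2+\alpha/2)kn\le\alpha kn$.
\end{proof}

\end{document}
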